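\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\NChow}{NChow}
\DeclareMathOperator{\NNum}{NNum}
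\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Numerical motives, Young symmetrizers, and semi-simplicity]{Noncommutative numerical motives,\\ Young symmetrizers,\\ and semi-simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A22, 14C15, 18M05, 19D55}
\keywords{Noncommutative motives, numerical equivalence, topological Hochschild homology}

\begin{abstract}
In this article we determine all the commutative rings $k$ and fields $F$ for which Marcolli--Tabuada's category $\NNum(k)_F$ of noncommutative numerical motives is abelian semi-simple: this happens exactly when $K_0(k)\otimes F$ is a finite product of fields. No relation between the characteristics of $k$ and $F$ is required. When intersection numbers are replaced by their ranks, semi-simplicity holds for every $k$ and $F$. We deduce this from a theorem over a general monoidal base, which also covers $\bbZ/2$-graded dg categories in any characteristic, schemes, connective ring spectra, regular even ring spectra, and smooth quotient stacks. In place of a Weil cohomology, the proof uses integral Young symmetrizers acting on topological Hochschild homology.
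\end{abstract}

\maketitle

\section{Introduction}
Jannsen proved in \cite{Jannsen} that pure motives modulo numerical equivalence form an abelian semi-simple category. Kontsevich predicted that the same is true when smooth projective varieties are replaced by smooth and proper dg categories, and Marcolli and Tabuada \cite{MT} confirmed this under hypotheses tying the base ring to the field of coefficients. These hypotheses serve to produce a realization functor with the right coefficients. We show that no such functor is needed.

\subsection*{Noncommutative numerical motives}
Fix a commutative ring $k$ and a field $F$. We write $(-)_F$ for $-\otimes_\bbZ F$ and $(-)^\natural$ for the pseudo-abelian envelope. The objects of the category $\NChow(k)_F$ of noncommutative Chow motives are the formal direct summands of smooth and proper dg categories over $k$, and the correspondences from $\cA$ to $\cB$ form the vector space $K_0(\cA^\op\otimes^{\mathbb L}_k\cB)_F$. Two correspondences $f$ and $g$ going in opposite directions have an intersection number in $K_0(k)_F$. It is defined in \cite{MT} through Hochschild homology, and equals the categorical trace $\tr(g\circ f)$; see \cite[\S4]{MT}. Those $f$ whose intersection numbers all vanish form a $\otimes$-ideal $\cN$, and
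$$\NNum(k)_F:=(\NChow(k)_F/\cN)^\natural\,.$$
We call an abelian category {\em semi-simple} if each object is a finite direct sum of simple objects.

\subsection*{Motivating questions}
The main result of \cite{MT} (Theorem~1.9 in the arXiv version) asserts that $\NNum(k)_F$ is abelian semi-simple if $K_0(k)=\bbZ$ and $F$ is a $k$-algebra, or if $k$ is a field containing $F$. It also characterizes $\cN$ by this property. The result was extended to any two fields of the same characteristic in \cite{MT2}, and to further base rings, still of the same characteristic as $F$, in \cite{Secondary}. Later, Tabuada \cite[Thm.~3.1]{Positive} treated fields $k$ of characteristic $p$ with $F$ of characteristic zero, by means of Blumberg--Mandell's K\"unneth theorem \cite{BM} for topological periodic cyclic homology. A pair as simple as $k=\bbC$, $F=\bbF_2$ is outside the scope of these results. So are the $\bbZ/2$-graded dg categories, such as categories of matrix factorizations. This raises the following questions:

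\medbreak
{\em Question A:} \textit{For exactly which pairs $(k,F)$ is $\NNum(k)_F$ abelian semi-simple, and what are the semi-simple quotients of $\NChow(k)_F$ in general?}

{\em Question B:} \textit{Does semi-simplicity persist in the $\bbZ/2$-graded setting, or over a scheme, a stack, or a ring spectrum?}

{\em Question C:} \textit{Does it hold over every monoidal base whatsoever?}
\medbreak

\subsection*{Base rings}
Each connected component $c$ of $\Spec(k)$ has a rank homomorphism $\rk_c:K_0(k)\to\bbZ$. Let $\widetilde K_0(k)$ be the intersection of their kernels. Let $\cN_c$ be the $\otimes$-ideal of those correspondences $f$ for which $\rk_c\tr(g\circ f)\in F$ vanishes for all $g$. Question~A has the following complete answer.

\begin{theorem}\label{thm:rings}
Let $k$ be any commutative ring and $F$ any field.
\begin{itemize}
\item[(i)] For every connected component $c$ of $\Spec(k)$, the category $(\NChow(k)_F/\cN_c)^\natural$ is abelian semi-simple and has finite dimensional Hom-spaces.
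\item[(ii)] The $\otimes$-ideals $\cJ$ for which $(\NChow(k)_F/\cJ)^\natural$ is abelian semi-simple are precisely the finite intersections of the ideals $\cN_c$.
\item[(iii)] The category $\NNum(k)_F$ is abelian semi-simple if and only if $K_0(k)_F$ is a finite product of fields; equivalently, if and only if $\Spec(k)$ has finitely many connected components and $\widetilde K_0(k)_F=0$.
\end{itemize}
\end{theorem}

In particular, over a field or a local ring every field of coefficients is allowed. Over the ring of integers of a number field, $\NNum(k)_F$ is abelian semi-simple exactly when the class number is nonzero in $F$.

\subsection*{General bases}
By a {\em base} we mean a small, idempotent complete, stable, symmetric monoidal $\infty$-category $\cE$ in which every object is dualizable. The main examples are the categories $\Perf(-)$ of perfect complexes over an $E_\infty$-ring, a scheme, or a stack. The smooth and proper $\cE$-linear categories give rise to a category $\NChow(\cE)_F$, whose unit has endomorphism ring $K_0(\cE)_F$; see \S\ref{sub:chow}.

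A {\em character} of $\cE$ is a ring homomorphism $\varphi:K_0(\cE)\to F$ to a field; we extend it linearly to $K_0(\cE)_F$. It turns intersection numbers into scalars, so that we can set
$$\cN_\varphi:=\{f \mid \varphi(\tr(g\circ f))=0\ \text{for all } g\}\,,\qquad \NNum(\cE)_\varphi:=(\NChow(\cE)_F/\cN_\varphi)^\natural\,.$$

\begin{definition}\label{def:chart}
A {\em chart} of $\cE$ is an exact symmetric monoidal functor $\cE\to\Perf(R)$, with $R$ an $E_\infty$-ring, such that every endomorphism in $\cE$ with nilpotent image is nilpotent. A character is {\em tracial} if it vanishes on the kernel of the trace map (see \S\ref{sub:trace})
$$\theta:K_0(\cE)\too \TC^-_0(\cE):=\pi_0\THH(\cE)^{hS^1}\,.$$
\end{definition}

For any $E_\infty$-ring $R$, connective or not, the identity is a chart of $\Perf(R)$. Note also that a tracial character is not required to extend to $\TC_0^-(\cE)$. For instance, the character $K_0(\bbC)=\bbZ\to\bbF_2$ is tracial. Our general result is the following.

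\begin{theorem}\label{thm:main}
Let $\cE$ be a base which admits a chart, and $\varphi:K_0(\cE)\to F$ a tracial character. Then $\NNum(\cE)_\varphi$ is abelian semi-simple. Moreover, for each of its objects $X$ there is an integer $c$ such that $\dim_F\End(X^{\otimes m})\le c^m$ for all $m\geq 1$.
\end{theorem}

Over the usual bases both hypotheses hold automatically. This is our answer to Question~B.

\begin{theorem}\label{thm:bases}
Let $\cE$ be the category of perfect complexes over one of the following:
\begin{itemize}
\item[(i)] a quasi-compact quasi-separated scheme;
\item[(ii)] a connective $E_\infty$-ring;
\item[(iii)] an $E_\infty$-ring $R$ such that $\pi_*R$ is either a graded field, or a regular noetherian ring concentrated in even degrees;
\item[(iv)] a stack $[X/\GL_n]$, with $X$ a smooth separated scheme of finite type over a field.
\end{itemize}
Then $\cE$ admits a chart and all its characters are tracial. Hence $\NNum(\cE)_\varphi$ is abelian semi-simple for every field $F$ and every ring homomorphism $\varphi:K_0(\cE)\to F$. Moreover, $\cJ\mapsto\cJ(\one,\one)$ is a bijection from the $\otimes$-ideals $\cJ$ for which $(\NChow(\cE)_F/\cJ)^\natural$ is abelian semi-simple to the finite intersections of maximal ideals of $K_0(\cE)_F$.
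\end{theorem}

Informally, over these bases a quotient of the category of Chow motives by numerical equivalence is semi-simple as soon as its unit object is. Items (ii) and (iii) include the sphere spectrum, $MU$, $tmf$, $KU$ and the Morava $E$-theories. We single out two consequences for dg categories. The $\bbZ/2$-graded dg categories over $k$ are the dg categories over $k[u^{\pm1}]$, with $u$ of degree $2$.

\begin{corollary}\label{cor:periodic}
Let $k$ be any commutative ring and $F$ any field. The numerical motives of smooth and proper $\bbZ/2$-graded dg categories over $k$, with coefficients in $F$ and with intersection numbers given by Euler characteristics at a fixed point of $\Spec(k)$, form an abelian semi-simple category.
\end{corollary}

\begin{corollary}\label{cor:equivariant}
Let $G$ be an affine group scheme of finite type over a field, with representation ring $R(G)$. The category $\NNum(\Perf(BG))_\varphi$ of $G$-equivariant numerical motives is abelian semi-simple for every homomorphism $\varphi$ from $R(G)$ to a field.
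\end{corollary}

For $G=\mathbb G_m$ this concerns graded dg categories, whose intersection numbers lie in $\bbZ[q^{\pm1}]$. The variable $q$ may be specialized to any nonzero element of any field, roots of unity included.

\subsection*{The limits of semi-simplicity}
The answer to Question~C is negative: the chart cannot be omitted from Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:counter}
In every characteristic there exist a field $F$, a base $\cE$, and a tracial character $\varphi:K_0(\cE)\to F$ such that $\NNum(\cE)_\varphi$ is not abelian semi-simple.
\end{proposition}

We do not know whether the word ``tracial'' can be omitted. Indeed, we do not know whether a base with a chart (say a general nonconnective $E_\infty$-ring, or a singular stack) can have a character which is not tracial.

\subsection*{Relationship with earlier work}
The proofs of semi-simplicity quoted above apply a criterion of Andr\'e and Kahn \cite{AK} to a monoidal realization functor. In the commutative world such functors also exist with torsion coefficients; see for instance Du and Vishik's treatment \cite[\S6]{DV} of numerical Morava motives. We replace the criterion by a result of Etingof and Penneys \cite{EP}, according to which moderate growth forces nilpotent endomorphisms to have trace zero (Lemma~\ref{lem:growth}). A growth bound amounts to the vanishing of certain Gram determinants, and so survives any change of coefficients.

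Over an ordinary ring this vanishing can also be extracted from the realizations used in \cite{MT,Positive}. Our argument is different and is uniform in the base: we show that large Gram determinants are nilpotent in $\TC^-_0(\cE)$ (Propositions \ref{prop:gram} and \ref{prop:gramK}). The point is that the vanishing of a Schur functor on an object with circle action can be checked after forgetting the action. No K\"unneth formula for the fixed points is therefore required. The idempotents that we use go back to J.~Smith \cite[App.~C]{Ravenel}; the same Young symmetrizers are used to study integral Schur-finiteness in \cite{Steel}. Lemma~\ref{lem:size} is an integral variant of familiar properties of Schur-finite objects \cite{Deligne1,Mazza}. General bases are handled through the categorified Chern character of To\"en--Vezzosi, in the form given to it in \cite{HSS,HSSS}.

\section{Linear categories and the Chern character}
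This section fixes notation and states the results on topological Hochschild homology that we need. Throughout, $\cE$ is a base, and equalities between morphisms of an $\infty$-category are understood in its homotopy category.

\subsection{Chow motives over a base}\label{sub:chow}
Let $\Cat(\cE)$ be the symmetric monoidal $\infty$-category of small idempotent complete stable $\infty$-categories tensored over $\cE$. Its dualizable objects are called {\em smooth and proper}. They are the objects of an additive rigid symmetric monoidal category $\NChow(\cE)$, with
$$\Hom(\cA,\cB):=K_0\Fun_\cE(\cA,\cB)\simeq K_0(\cA^\vee\otimes_\cE\cB)\,.$$
The unit $\one$ is $\cE$, and $[V]\in K_0(\cE)=\End(\one)$ is the class of the functor $V\otimes-$. We obtain $\NChow(\cE)_F$ by tensoring the Hom-groups with $F$ and applying $(-)^\natural$. Since dg categories over $k$ are a model for $\Cat(\Perf(k))$ (see \cite{Cohn}), we have $\NChow(\Perf(k))_F\simeq\NChow(k)_F$.

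Given an ideal $I\subseteq K_0(\cE)_F$, let $\cN_I$ consist of the morphisms $f$ such that $\tr(g\circ f)\in I$ for all $g$. This is a $\otimes$-ideal, as one sees by applying \cite[Lemme~7.1.1]{AK} after reducing all Hom-spaces modulo $I$. We have $\cN_I(\one,\one)=I$, $\cN=\cN_{(0)}$ and $\cN_\varphi=\cN_{\ker\varphi}$.

\subsection{The trace map}\label{sub:trace}
For a small stable $\infty$-category $\cA$, the spectrum $\THH(\cA)$ carries an action of $S^1$, and $\TC^-_0(\cA):=\pi_0\THH(\cA)^{hS^1}$. An object $x\in\cA$ determines an exact functor from finite spectra to $\cA$, hence an equivariant map $\bbS\to\THH(\cA)$. This defines the homomorphism $\theta:K_0(\cA)\to\TC_0^-(\cA)$. It is natural with respect to all exact functors, monoidal or not. If $A$ is an $E_1$-ring, then $\theta([A])$ is the class $1\in\TC^-_0(A)$ induced by the unit $\bbS\to A$.

We use two consequences of B\"okstedt's calculation of $\THH(\bbF_p)$; see \cite[\S IV.4]{NS} and \cite[\S3]{AMN}:
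\begin{itemize}
\item[(B1)] For a perfect field $L$ of characteristic $p$, the ring $\TC_0^-(L)$ is the ring $W(L)$ of Witt vectors.
\item[(B2)] There is an $S^1$-equivariant map of $E_\infty$-rings $\bbZ\to\THH(\bbF_p)$, where $S^1$ acts trivially on $\bbZ$.
\end{itemize}

\subsection{The categorified Chern character}\label{sub:chern}
Let $\cL\cE:=S^1\otimes\cE\simeq\cE\otimes_{\cE\otimes\cE}\cE$, formed among small idempotent complete stable symmetric monoidal $\infty$-categories. The base point of $S^1$ gives a symmetric monoidal functor $\iota:\cE\to\cL\cE$. Its image generates $\cL\cE$ as a thick subcategory, since a relative tensor product is generated by the elementary tensors. The $\infty$-category $\Ind(\cL\cE)^{hS^1}$ is stable and presentably symmetric monoidal, and the forgetful functor
$$q:\Ind(\cL\cE)^{hS^1}\too\Ind(\cL\cE)$$
is symmetric monoidal, conservative, and preserves colimits. There is a functor
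$$\ch:\Cat(\cE)\too\Ind(\cL\cE)^{hS^1}$$
with the following properties:
\begin{itemize}
\item[(C1)] It is a symmetric monoidal localizing invariant; see \cite[\S6]{HSS}.
\item[(C2)] The spectrum of maps from $\one$ to $q\ch(\cA)$, with its circle action, is naturally equivalent to $\THH(\cA)$. This is \cite[Thm.~A]{HSSS} for the rigid functor $\mathrm{Sp}\to\Ind(\cE)$.
\end{itemize}
When $\cE=\Perf(R)$, the object $\ch(\cA)$ is simply $\THH(\cA)$, regarded as a $\THH(R)$-module in spectra with circle action.

A localizing invariant is additive on cofiber sequences of functors. Hence, by (C1), $\ch$ induces an additive symmetric monoidal functor from $\NChow(\cE)$ to the homotopy category of $\Ind(\cL\cE)^{hS^1}$.

\section{Sizes, Gram determinants, and growth}
The three results of this section concern tensor categories in general and make no reference to motives. Let $\cS$ be a stable symmetric monoidal $\infty$-category whose tensor product is exact in each variable.

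\subsection{Sizes}
For $M\in\cS$, the group ring $\bbZ[S_n]$ of the symmetric group acts on $M^{\otimes n}$. Let $\bbZ^{a|b}$ be the $\bbZ/2$-graded free abelian group with $a$ even and $b$ odd generators; the group $S_n$ acts on $(\bbZ^{a|b})^{\otimes n}$ with the Koszul sign rule.

\begin{definition}
An object $M$ has {\em type $(a|b)$} if, for all $n\geq 1$, every element of $\bbZ[S_n]$ which annihilates $(\bbZ^{a|b})^{\otimes n}$ acts nilpotently on $M^{\otimes n}$. It has {\em size $\le c$} if, for all $m\ge1$, the object $M^{\otimes m}$ has type $(a|b)$ for some $a,b$ with $a+b\le c^m$. It has {\em finite size} if this holds for some integer $c$.
\end{definition}

\begin{lemma}\label{lem:size}
\begin{itemize}
\item[(i)] Having size $\le c$ passes to retracts, is preserved by exact symmetric monoidal functors, and is reflected by charts.
\item[(ii)] A direct sum of $c$ shifts of $\one$ has size $\le c$.
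\item[(iii)] Let $0=M_{-1}\to M_0\to\dots\to M_l=M$ be a finite filtration. If $W:=\bigoplus_iM_i/M_{i-1}$ has size $\le c$, then so does $M$.
\item[(iv)] If a base $\cE$ admits a chart, then every object of $\cL\cE$ has finite size.
\end{itemize}
\end{lemma}
\begin{proof}
Item (i) follows from the definitions.

(ii) The $m$-th tensor power of the given object is a sum $W$ of $a$ even and $b$ odd shifts of $\one$, with $a+b=c^m$. The group $S_n$ acts on $W^{\otimes n}$ through the same signed permutation matrices as on $(\bbZ^{a|b})^{\otimes n}$. So $W$ has type $(a|b)$.

(iii) Endow filtered objects with the Day convolution. The underlying object and the sum of the graded pieces are then exact symmetric monoidal functors. In particular, $M^{\otimes m}$ has a finite filtration with associated graded $W^{\otimes m}$. It therefore suffices to prove the assertion with ``type $(a|b)$'' in place of ``size $\le c$''. Let $y\in\bbZ[S_n]$ annihilate $(\bbZ^{a|b})^{\otimes n}$. It acts on the filtered object $M^{\otimes n}$, and acts nilpotently on each of its finitely many graded pieces. Now, if an endomorphism of an exact triangle vanishes on the two outer terms, its square vanishes on the middle term. By induction along the filtration, $y$ acts nilpotently on $M^{\otimes n}$.

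(iv) An object of $\Perf(R)$ is a retract of a finitely filtered object whose graded pieces are shifts of $R$. By (i)--(iii) it has finite size. Using the chart, we deduce that every object of $\cE$ has finite size. An object of $\cL\cE$ is a retract of a finitely filtered object with graded pieces $\iota(V_i)$, $V_i\in\cE$. The sum of these pieces is $\iota(\bigoplus_iV_i)$, and we conclude by (i) and (iii).
\end{proof}

\subsection{Gram determinants}
The next result is the heart of the article.

\begin{proposition}\label{prop:gram}
Let $q:\cT\to\cS$ be a conservative, colimit preserving, symmetric monoidal functor between stable presentably symmetric monoidal $\infty$-categories. Let $M\in\cT$ be such that $q(M)$ has type $(a|b)$, and let $r>a+b$. Then, for all morphisms $\alpha:\one^{\oplus r}\to M$ and $\beta:M\to\one^{\oplus r}$, the determinant
$$\delta:=\det(\beta\circ\alpha)\in\pi_0\End_\cT(\one)$$
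is nilpotent.
\end{proposition}
\begin{proof}
After composing $\beta$ with the adjugate matrix of $\beta\circ\alpha$, we have morphisms $\alpha,\beta$ with $\beta\circ\alpha=\delta\cdot\id$.

Fix a prime $p$ and consider the partition
$$\lambda:=\big((p-1)r,\ (p-1)(r-1),\ \dots,\ p-1\big)\,,\qquad n:=|\lambda|\,.$$
Its Young symmetrizer $y\in\bbZ[S_n]$ satisfies $y^2=hy$, where $h$ is the product of the hook lengths; see \cite[Lecture~4]{FH}. A cell of $\lambda$ with leg length $l$ has arm length $(p-1)l+\varepsilon$, for some $0\le\varepsilon\le p-2$. Its hook length is thus $pl+\varepsilon+1$. Hence $h$ is prime to $p$.

By the hook theorem of Berele and Regev \cite[Thm.~3.20]{BR}, the irreducible representation attached to $\lambda$ occurs in $(\bbQ^{a|b})^{\otimes n}$ if and only if $\lambda_{a+1}\le b$. Here $\lambda_{a+1}=(p-1)(r-a)>b$ and $\lambda_{r+1}=0$. Therefore $y$ annihilates $(\bbZ^{a|b})^{\otimes n}$, but does not annihilate $(\bbZ^{r|0})^{\otimes n}$.

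For $X\in\cT$, write $X[1/h]$ for the sequential colimit of multiplication by $h$ on $X$. The element $e:=y/h$ acts as an idempotent on $M^{\otimes n}[1/h]$. Since $q(M)$ has type $(a|b)$ and $q$ preserves colimits, the idempotent $q(e)$ is nilpotent, hence zero. As $q$ is conservative, $1-e$ is invertible. The relation $e(1-e)=0$ then shows that $e$ acts as zero on $M^{\otimes n}[1/h]$ in $\cT$ itself. The morphisms $\alpha^{\otimes n}$ and $\beta^{\otimes n}$ commute with $S_n$, and so
$$\delta^n\cdot e=\beta^{\otimes n}\circ e\circ\alpha^{\otimes n}=0\qquad\text{on}\quad(\one^{\oplus r})^{\otimes n}[1/h]\simeq\one[1/h]^{\oplus r^n}\,.$$
On this object $e$ acts through a nonzero idempotent matrix with entries in $\bbZ[1/h]$. These entries generate a nonzero ideal of $\bbZ[1/h]$ which is equal to its square, that is, the unit ideal. We conclude that $\delta^n$ acts as zero on $\one[1/h]$.

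Now let $p$ vary. Since the integer $h$ attached to $p$ is prime to $p$, finitely many of these integers, say $h_1,\dots,h_s$, generate the unit ideal of $\bbZ$. The tensor product of the fibers of the maps $\one\to\one[1/h_i]$ is then zero, because this is so in spectra. Consequently, $\one$ lies in the thick subcategory generated by the objects $\bigotimes_{i\in J}\one[1/h_i]$, for $\emptyset\ne J\subseteq\{1,\dots,s\}$. The element $\delta$ acts nilpotently on each of them, and the objects on which it acts nilpotently form a thick subcategory. Hence $\delta$ acts nilpotently on $\one$.
\end{proof}

\subsection{Growth}
The following lemma is essentially due to Etingof and Penneys \cite{EP}, who work with braided categories. We include the short proof in the symmetric case, over an arbitrary field.

\begin{lemma}\label{lem:growth}
Let $\cC$ be a pseudo-abelian, $F$-linear, rigid symmetric monoidal category with $\End(\one)=F$. Assume that:
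\begin{itemize}
\item[(a)] for each nonzero morphism $f$ there is a morphism $g$ with $\tr(g\circ f)\ne0$;
\item[(b)] for each object $X$ there is an integer $c$ with $\dim_F\End(X^{\otimes m})\le c^m$ for all $m\ge1$.
\end{itemize}
Then $\cC$ is abelian semi-simple.
\end{lemma}
\begin{proof}
A pseudo-abelian $F$-linear category whose endomorphism algebras are all finite dimensional and semi-simple is abelian semi-simple; see \cite[Lemma~2]{Jannsen}. By (b), each $\End(X)$ is finite dimensional. Suppose that its radical is nonzero. By (a), the radical contains an element $z$ with $\tr(z)\ne0$. This element is nilpotent. Replacing it by its last power with nonzero trace, we may assume that $\tr(z^i)=0$ for all $i\ge2$.

If $\sigma\in S_m$ has cycles of lengths $l_1,\dots,l_j$, then $\tr(\sigma\circ z^{\otimes m})=\prod_i\tr(z^{l_i})$. This is nonzero exactly when $\sigma=1$. So the matrix $\big(\tr(\sigma\circ\rho^{-1}\circ z^{\otimes m})\big)_{\sigma,\rho\in S_m}$ is invertible, and the $m!$ permutations are linearly independent in $\End(X^{\otimes m})$. For large $m$ this contradicts (b).
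\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
We begin with an integral statement, which involves no choice of character.

\begin{proposition}\label{prop:gramK}
Let $\cE$ be a base which admits a chart and $\cA$ a smooth and proper $\cE$-linear category. There is an integer $c$ with the following property. Let $m\ge1$ and $r>c^m$, and let $f_1,\dots,f_r:\one\to\cA^{\otimes m}$ and $g_1,\dots,g_r:\cA^{\otimes m}\to\one$ be morphisms of $\NChow(\cE)$. Then some power of $\delta:=\det(g_i\circ f_j)\in K_0(\cE)$ lies in the kernel of $\theta$.
\end{proposition}
\begin{proof}
By (C1), the object $q\ch(\cA)$ of $\Ind(\cL\cE)$ is dualizable. The unit of $\Ind(\cL\cE)$ is compact, so $q\ch(\cA)$ is compact and hence belongs to $\cL\cE$. By Lemma~\ref{lem:size}(iv), it has size $\le c$ for some $c$.

We may thus apply Proposition~\ref{prop:gram} to $M=\ch(\cA)^{\otimes m}\simeq\ch(\cA^{\otimes m})$, with $\alpha=(\ch(f_j))_j$ and $\beta=(\ch(g_i))_i$. We obtain $\ch(\delta^N)=0$ for some $N\geq 1$. By (C2), the correspondence $\delta^N$ induces the zero endomorphism of $\THH(\cE)$ as a spectrum with circle action. It therefore acts as zero on $\TC_0^-(\cE)$. By naturality of $\theta$, this action sends $\theta(1)$ to $\theta(\delta^N)$. Hence $\theta(\delta^N)=0$.
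\end{proof}

Now let $\varphi:K_0(\cE)\to F$ be tracial. Since $F$ is a field, $\varphi(\delta)=0$ for all the determinants $\delta$ of Proposition~\ref{prop:gramK}. Consider the bilinear pairing
$$\Hom(\cA^{\otimes m},\one)_F\times\Hom(\one,\cA^{\otimes m})_F\too F\,,\qquad(g,f)\mapsto\varphi(g\circ f)\,.$$
Both spaces are spanned by morphisms of $\NChow(\cE)$, and on these spanning sets all minors of order greater than $c^m$ vanish. The pairing thus has rank at most $c^m$. By the definition of $\cN_\varphi$, this means that
$$\dim_F\Hom_{\NNum(\cE)_\varphi}(\one,\cA^{\otimes m})\le c^m\,.$$
Every object $X$ of $\NNum(\cE)_\varphi$ is a direct summand of some smooth and proper $\cB$. Then $\End(X^{\otimes m})$ is a direct summand of $\Hom(\one,(\cB^\vee\otimes\cB)^{\otimes m})$, and the inequality for $\cA=\cB^\vee\otimes\cB$ gives the growth bound of the theorem. This bound is condition (b) of Lemma~\ref{lem:growth}. Condition (a) and the equality $\End(\one)=F$ hold by construction. So $\NNum(\cE)_\varphi$ is abelian semi-simple. \qed

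\section{Proof of Theorem~\ref{thm:bases}}
In cases (ii) and (iii) the identity is a chart. In cases (i) and (iv), choose a smooth surjection from an affine scheme $\Spec(R)$. If an endomorphism of a perfect complex becomes nilpotent over $R$, then by faithful flatness it acts nilpotently on the finitely many nonzero cohomology sheaves. Induction along the Postnikov filtration shows that it is nilpotent. So pull-back to $R$ is a chart.

To see that all characters are tracial, we prove that every element of $\ker(\theta)$ is nilpotent. The essential case is that of a graded field.

\subsection{Graded fields}
\begin{lemma}\label{lem:section}
Let $K$ be an $E_\infty$-ring such that $L:=\pi_0K$ is a field of characteristic $p>0$. Then there is a map of $E_1$-rings $L\to K$ inducing the identity on $\pi_0$.
\end{lemma}
\begin{proof}
We may replace $K$ by its connective cover. By the Hopkins--Mahowald theorem (see \cite[\S4]{MNN}), every $E_\infty$-ring with $p=0$ in $\pi_0$ receives an $E_2$-map from $\bbF_p$. Choose elements $x_i\in L$ whose differentials form a basis of $\Omega^1_{L/\bbF_p}$. Each $x_i$ determines a map to $K$ from the free $E_1$-ring $\bbS[t_i]$. Since $K$ is an $E_\infty$-ring, we can multiply all these maps together. We obtain an $E_1$-map to $K$ from the polynomial ring $P:=\bbF_p\otimes\bigotimes_i\bbS[t_i]=\bbF_p[(t_i)_i]$.

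The extension $L/\bbF_p$ is separable, so the algebraic cotangent complex of $L$ over $P$ vanishes. The Hochschild--Kostant--Rosenberg filtration then shows that $L\to HH(L/P)$ is an equivalence. Put $C:=L\otimes_PL$ (all tensor products are derived), and let $I$ be the fiber of the multiplication $C\to L$. The preceding equivalence says that $L\otimes_CI=0$. The homotopy groups of the connective $C$-algebra $L\otimes_{L\otimes L}C$ are $L$-modules on which $C$ acts through $C\to L$. As $I$ is connective, the Postnikov tower of this algebra yields
\begin{equation}\label{eq:vanishing}
L\otimes_{L\otimes L}I\simeq(L\otimes_{L\otimes L}C)\otimes_CI=0\,.
\end{equation}

We now lift the identity $L\to\tau_{\le0}K$ along the Postnikov tower of $K$, as a map of $E_1$-rings under $P$. Each $\tau_{\le n}K\to\tau_{\le n-1}K$ is a square-zero extension by $\Sigma^n\pi_nK$; see \cite[\S7.4.1]{HA}. The relative $E_1$-cotangent complex of $P\to L$ is the bimodule $I$; see \cite[\S7.3.5]{HA}. The obstruction at the $n$-th stage is therefore a map of $L\otimes L$-modules $I\to\Sigma^{n+1}\pi_nK$. The bimodule $\pi_nK$ is symmetric, that is, restricted along $L\otimes L\to L$. By \eqref{eq:vanishing}, the obstruction vanishes. Passing to the limit over $n$, we obtain the desired map.
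\end{proof}

\begin{proposition}\label{prop:field}
Let $K$ be an $E_\infty$-ring such that $\pi_*K$ is a graded field. Then $\theta:K_0(K)\to\TC_0^-(K)$ is injective. If $\pi_*K$ is concentrated in even degrees, then $K_0(K)=\bbZ$.
\end{proposition}
\begin{proof}
Every $K$-module is a sum of shifts of $K$, so $K_0(K)$ is generated by $[K]$. The class $\theta([K])=1$ is sent to $1\in L:=\pi_0K$ by the augmentation $\THH(K)\to K$. If $\pi_*K$ has a unit of odd degree, then $2[K]=0$, and $\theta$ is injective because $1\ne0$ in $L$.

Assume now that $\pi_*K$ is concentrated in even degrees. We must show that $1\in\TC_0^-(K)$ has infinite order. This is clear if $L$ has characteristic zero, so let its characteristic be $p>0$. By (B1), applied to the perfect closure of $L$, the class $1\in\TC_0^-(L)$ has infinite order. This settles the case $K=L$.

In the remaining case $\pi_*K=L[u^{\pm1}]$, with $u$ of even degree $d>0$. Let $B$ be the $E_1$-ring obtained from the free $E_1$-ring on a generator of degree $d$ by inverting this generator; see \cite[\S7.2.3]{HA}. Its underlying spectrum is $\bigoplus_{j\in\bbZ}\Sigma^{dj}\bbS$. The element $u$ gives an $E_1$-map $B\to K$. Multiplying it with the map of Lemma~\ref{lem:section}, we obtain an $E_1$-map $L\otimes B\to K$ which is bijective on homotopy groups. Hence there is an equivariant equivalence
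$$\THH(K)\simeq\THH(L)\otimes\THH(B)\,.$$
Since $d$ is even, $\bbZ[u^{\pm1}]$ is a commutative dg ring and thus an $E_\infty$-ring. It receives an $E_1$-map from $B$, and we have equivariant maps
$$\THH(B)\too\THH(\bbZ[u^{\pm1}])\too\bbZ[u^{\pm1}]\too\bbZ\,.$$
Here the last two terms carry the trivial action, the second map is the augmentation, and the third is the projection to degree zero. Combining this with (B2) and with the multiplication of $\THH(L)$, we get an equivariant map
$$\THH(K)\too\THH(L)\otimes\bbZ\too\THH(L)\otimes\THH(L)\too\THH(L)$$
which is compatible with the unit maps from $\bbS$. It sends $1\in\TC_0^-(K)$ to $1\in\TC_0^-(L)$. The former class therefore has infinite order.
\end{proof}

\subsection{Nilpotence of the kernel of the trace}
We use the following standard principle:
\begin{itemize}
\item[($*$)] A class $x\in K_0(\cE)$ which vanishes on each member of a finite cover by quasi-compact open subsets $U_1,\dots,U_s$ satisfies $x^s=0$.
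\end{itemize}
For an $E_\infty$-ring $R$, a cover means a family of localizations $R[1/f_i]$ at homogeneous elements generating the unit ideal of $\pi_*R$. To prove ($*$), note that the localization sequence gives $x=[V_i]$, with $V_i$ a perfect complex vanishing on $U_i$. (See \cite{TT,Thomason} for schemes and rings. For smooth stacks, use the localization sequence of coherent sheaves.) Then $x^s=[V_1\otimes\dots\otimes V_s]=0$.

Let now $x\in\ker(\theta)$. By naturality, every exact functor takes $x$ to an element of the kernel of $\theta$.

\smallskip
{\em Case (i).} By Proposition~\ref{prop:field}, $x$ vanishes over each residue field. So it vanishes over each local ring, and hence on an affine neighborhood of each point. By ($*$), it is nilpotent.

\smallskip
{\em Case (ii).} For a connective $E_\infty$-ring $R$, the map $K_0(R)\to K_0(\pi_0R)$ is a ring isomorphism. So this case follows from case (i).

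\smallskip
{\em Case (iii).} Graded fields are covered by Proposition~\ref{prop:field}. Let $\pi_*R$ be even, noetherian and regular. For a homogeneous prime $\mathfrak p$, let $R_{\mathfrak p}$ be obtained by inverting the homogeneous elements outside $\mathfrak p$. Every finitely generated graded $\pi_*R_{\mathfrak p}$-module has a finite resolution by finitely generated graded free modules. By induction on the length of such a resolution, every perfect $R_{\mathfrak p}$-module is a finite extension of shifts of $R_{\mathfrak p}$. Thus $K_0(R_{\mathfrak p})$ is generated by the unit.

If $\mathfrak q\subseteq\mathfrak p$ is a minimal prime, then $\mathfrak q$ is homogeneous and $\pi_*R_{\mathfrak q}$ is an even graded field. By Proposition~\ref{prop:field}, the map $K_0(R_{\mathfrak p})\to K_0(R_{\mathfrak q})=\bbZ$ is injective and $x$ vanishes in its target. As $K_0$ commutes with filtered colimits, $x$ vanishes over $R[1/f]$ for some homogeneous $f\notin\mathfrak p$. When $\mathfrak p$ varies these elements $f$ generate the unit ideal, and ($*$) applies.

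\smallskip
{\em Case (iv).} Let $T\subset\GL_n$ be the diagonal torus and $\Lambda\simeq\bbZ^n$ its character group. Since $X$ is smooth, the restriction map $K_0([X/\GL_n])\to K_0([X/T])$ is injective, by Thomason's equivariant projective bundle and homotopy invariance theorems; see \cite{Merkurjev}. We may therefore work on $[X/T]$. By Sumihiro's theorem \cite[Cor.~3.11]{Sumihiro}, $X$ is covered by $T$-stable affine open subsets $\Spec(A)$, where $A$ is a $\Lambda$-graded ring.

Let $\mathfrak p\subset A$ be a homogeneous prime, $\kappa$ the fraction field of $A/\mathfrak p$, and $A'$ the localization of $A$ at the homogeneous elements outside $\mathfrak p$. Let $D$ be the quotient of $\Lambda$ by the subgroup generated by the degrees of these elements. Finitely generated graded projective $A'$-modules are sums of twists of $A'$, and a twist depends up to isomorphism only on its class in $D$. This gives a surjection
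\begin{equation}\label{eq:twists}
\bbZ[D]\too K_0([\Spec(A')/T])\,.
\end{equation}
The map $A'\to\kappa$ is $D$-graded when $\kappa$ is placed in degree zero. Base change along it, followed by taking the component of degree $d\in D$, is an exact functor to $\Perf(\kappa)$. Taken together, these functors induce a left inverse of \eqref{eq:twists}, and hence an inverse. By Proposition~\ref{prop:field}, each of them sends $x$ to zero. So $x$ vanishes on $[\Spec(A')/T]$, and thus on $[\Spec(A[1/f])/T]$ for some homogeneous $f\notin\mathfrak p$. Every proper homogeneous ideal lies in a homogeneous prime, so these open substacks cover $[X/T]$. Once more ($*$) applies.

\smallskip
In all cases every character is tracial. By Theorem~\ref{thm:main}, all the categories $\NNum(\cE)_\varphi$ are abelian semi-simple.

\subsection{Classification of the semi-simple quotients}\label{sub:classification}
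Let $I\subseteq K_0(\cE)_F$ be a finite intersection of maximal ideals. Write $K_0(\cE)_F/I=\prod_iF_i$ as a product of fields, and let $\varphi_i:K_0(\cE)\to F_i$ be the corresponding characters. The idempotents of this ring decompose $(\NChow(\cE)_F/\cN_I)^\natural$ as a finite product. In the $i$-th factor, the morphisms from $\cA$ to $\cB$ form the quotient of $\Hom(\cA,\cB)\otimes_{K_0(\cE)}F_i$ by the kernel of the trace pairing. So this factor is $\NNum(\cE)_{\varphi_i}$, and the product is abelian semi-simple.

Conversely, let $\cJ$ be a $\otimes$-ideal such that $\cC:=(\NChow(\cE)_F/\cJ)^\natural$ is abelian semi-simple, and put $I:=\cJ(\one,\one)$. The ring $\End_\cC(\one)=K_0(\cE)_F/I$ is commutative and semi-simple. Hence $I$ is a finite intersection of maximal ideals. It remains to show that $\cJ=\cN_I$.

A $\otimes$-ideal contains the traces of its endomorphisms, so $\cJ\subseteq\cN_I$. Let $f:X\to Y$ be a morphism outside $\cJ$. The corresponding morphism $f^\sharp:\one\to X^\vee\otimes Y$ is nonzero in $\cC$. By semi-simplicity there is $g':X^\vee\otimes Y\to\one$ with $f^\sharp\circ g'\circ f^\sharp=f^\sharp$ in $\cC$, and so $g'\circ f^\sharp\ne0$. Under duality, $g'$ is represented by a morphism $g:Y\to X$ of $\NChow(\cE)_F$, and $g'\circ f^\sharp$ is the class of $\tr(g\circ f)$ modulo $I$. Thus $f\notin\cN_I$. \qed

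\section{Proof of Theorem~\ref{thm:rings}}
We apply Theorem~\ref{thm:bases} to the scheme $\Spec(k)$. Item (i) is the case of the character $K_0(k)\stackrel{\rk_c}{\to}\bbZ\to F$.

The ranks define a surjection from $K_0(k)$ to the ring of locally constant functions $\Spec(k)\to\bbZ$. Its kernel $\widetilde K_0(k)$ is a nil ideal by ($*$), and the surjection splits. Consequently, $\widetilde K_0(k)_F$ is a nil ideal of $K_0(k)_F$, and the quotient is the ring of locally constant functions $\Spec(k)\to F$. The maximal ideals of the latter ring correspond to the ultrafilters of open and closed subsets of $\Spec(k)$, that is, to the connected components. So the maximal ideals of $K_0(k)_F$ are the kernels of the maps $\rk_c:K_0(k)_F\to F$. Item (ii) now follows from \S\ref{sub:classification}.

Since $\cN=\cN_{(0)}$, the same classification shows that $\NNum(k)_F$ is abelian semi-simple if and only if $K_0(k)_F$ is a finite product of fields. By the above description of $K_0(k)_F$, this holds if and only if $\widetilde K_0(k)_F=0$ and there are finitely many components. This proves item (iii). \qed

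\section{Proof of Corollaries \ref{cor:periodic} and \ref{cor:equivariant}}
For Corollary~\ref{cor:periodic}, take $\cE=\Perf(k[u^{\pm1}])$, and let $\kappa$ be the residue field of the chosen point. The character in question is the composite
$$K_0(k[u^{\pm1}])\too K_0(\kappa[u^{\pm1}])=\bbZ\too F\,.$$
It is tracial, by the naturality of $\theta$ and Proposition~\ref{prop:field}. So Theorem~\ref{thm:main} applies.

For Corollary~\ref{cor:equivariant}, embed $G$ in some $\GL_n$. The quotient $X=\GL_n/G$ is smooth and quasi-projective, $BG\simeq[X/\GL_n]$, and $K_0(\Perf(BG))=R(G)$. So Theorem~\ref{thm:bases}(iv) applies. \qed

\section{Proof of Proposition~\ref{prop:counter}}
For any base $\cE$, the categorical dimension $\dim:K_0(\cE)\to\pi_0\End_\cE(\one)$ is the composite of $\theta$ with the map induced by the augmentation $\THH(\cE)\to\End_\cE(\one)$. Hence every character which factors through $\dim$ is tracial. Next, let $A$ be a commutative algebra in $\cE$ which is separable, in the sense that the multiplication $A\otimes A\to A$ is the projection onto a direct factor. The category $\cA$ of perfect $A$-modules is then smooth and proper over $\cE$, and in $\NChow(\cE)$ we have
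$$\tr(\id_\cA)=[A\otimes_{A\otimes A}A]=[A]\,.$$

Let $F$ be a field of characteristic $\ell>0$ containing an element $t\notin\bbF_\ell$. Deligne's category $\mathrm{Rep}(S_t)$ over $F$ is a pseudo-abelian rigid symmetric monoidal category with $\End(\one)=F$, and it contains a separable commutative algebra $A$ of dimension $t$; see \cite{Deligne2}. Let $\cE$ be the $\infty$-category of bounded complexes in $\mathrm{Rep}(S_t)$ up to homotopy, and let $\varphi=\dim$. The motive $\cA$ has dimension $t$ in $\NNum(\cE)_\varphi$. We now use an observation which can be found in \cite{EHO}. If $\gamma$ denotes the cyclic permutation of $\cA^{\otimes\ell}$, then
$$(1-\gamma)^\ell=0\qquad\text{and}\qquad\tr(1-\gamma)=t^\ell-t\ne0\,.$$
In an abelian semi-simple category a nilpotent endomorphism is strictly triangular with respect to some direct sum decomposition, and so has trace zero. Hence $\NNum(\cE)_\varphi$ is not abelian semi-simple.

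In characteristic zero, take $\cE=\prod_{N\ge1}\Perf(\bbQ)$ and $A=(\bbQ^N)_{N\geq 1}$. Let $F$ be the quotient of $\prod_N\bbQ$ by a non-principal ultrafilter, and let $\varphi$ be induced by $\dim$. For $i\ge1$, let $e_i$ be the idempotent of $A$ whose $N$-th component is the $i$-th coordinate idempotent if $N\ge i$, and zero otherwise. The module $e_iA$ defines correspondences $f_i:\one\to\cA$ and $g_i:\cA\to\one$, and $\varphi(g_i\circ f_j)$ equals $1$ for $i=j$ and $0$ for $i\neq j$. Thus $\one^{\oplus r}$ is a direct summand of $\cA$ in $\NNum(\cE)_\varphi$ for every $r$, and $\cA$ is not a finite sum of simple objects. \qed

\begin{thebibliography}{99}

\bibitem{AK} Y.~Andr\'e and B.~Kahn, {\em Nilpotence, radicaux et structures mono\"{\i}dales}. Rend. Sem. Mat. Univ. Padova {\bf 108} (2002), 107--291. Erratum, ibid. {\bf 113} (2005), 125--128.

\bibitem{AMN} B.~Antieau, A.~Mathew and T.~Nikolaus, {\em On the Blumberg--Mandell K\"unneth theorem for TP}. arXiv:1710.05658.

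\bibitem{BR} A.~Berele and A.~Regev, {\em Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}. Adv. Math. {\bf 64} (1987), 118--175.

\bibitem{BM} A.~Blumberg and M.~Mandell, {\em The strong K\"unneth theorem for topological periodic cyclic homology}. arXiv:1706.06846.

\bibitem{Cohn} L.~Cohn, {\em Differential graded categories are $k$-linear stable $\infty$-categories}. arXiv:1308.2587.

\bibitem{Deligne1} P.~Deligne, {\em Cat\'egories tensorielles}. Mosc. Math. J. {\bf 2} (2002), 227--248.

\bibitem{Deligne2} P.~Deligne, {\em La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}. Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007, 209--273.

\bibitem{DV} P.~Du and A.~Vishik, {\em On the Balmer spectrum of the Morel--Voevodsky category}. arXiv:2309.09077.

\bibitem{EHO} P.~Etingof, N.~Harman and V.~Ostrik, {\em $p$-adic dimensions in symmetric tensor categories in characteristic $p$}. Quantum Topol. {\bf 9} (2018), 119--140.

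\bibitem{EP} P.~Etingof and D.~Penneys, {\em Rigidity of non-negligible objects of moderate growth in braided categories}. arXiv:2412.17681.

\bibitem{FH} W.~Fulton and J.~Harris, {\em Representation theory. A first course}. Graduate Texts in Mathematics {\bf 129}, Springer, 1991.

\bibitem{HSSS} M.~Hoyois, P.~Safronov, S.~Scherotzke and N.~Sibilla, {\em The categorified Grothendieck--Riemann--Roch theorem}. Compos. Math. {\bf 157} (2021). arXiv:1804.00879.

\bibitem{HSS} M.~Hoyois, S.~Scherotzke and N.~Sibilla, {\em Higher traces, noncommutative motives, and the categorified Chern character}. Adv. Math. {\bf 309} (2017). arXiv:1511.03589.

\bibitem{Jannsen} U.~Jannsen, {\em Motives, numerical equivalence, and semi-simplicity}. Invent. Math. {\bf 107} (1992), 447--452.

\bibitem{HA} J.~Lurie, {\em Higher algebra}. Version of September 2017.

\bibitem{MT} M.~Marcolli and G.~Tabuada, {\em Noncommutative motives, numerical equivalence, and semi-simplicity}. Amer. J. Math. {\bf 136} (2014). arXiv:1105.2950.

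\bibitem{MT2} M.~Marcolli and G.~Tabuada, {\em Noncommutative numerical motives, Tannakian structures, and motivic Galois groups}. J. Eur. Math. Soc. {\bf 18} (2016). arXiv:1110.2438.

\bibitem{MNN} A.~Mathew, N.~Naumann and J.~Noel, {\em On a nilpotence conjecture of J.~P.~May}. J. Topol. {\bf 8} (2015), 917--932.

\bibitem{Mazza} C.~Mazza, {\em Schur functors and motives}. $K$-Theory {\bf 33} (2004), 89--106.

\bibitem{Merkurjev} A.~Merkurjev, {\em Equivariant $K$-theory}. Handbook of $K$-theory, Springer, 2005, 925--954.

\bibitem{NS} T.~Nikolaus and P.~Scholze, {\em On topological cyclic homology}. Acta Math. {\bf 221} (2018), 203--409.

\bibitem{Ravenel} D.~Ravenel, {\em Nilpotence and periodicity in stable homotopy theory}. Annals of Mathematics Studies {\bf 128}, Princeton University Press, 1992.

\bibitem{Sumihiro} H.~Sumihiro, {\em Equivariant completion II}. J. Math. Kyoto Univ. {\bf 15} (1975), 573--605.

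\bibitem{Secondary} G.~Tabuada, {\em A note on secondary $K$-theory}. arXiv:1506.00916.

\bibitem{Positive} G.~Tabuada, {\em Noncommutative motives in positive characteristic and their applications}. arXiv:1707.04248.

\bibitem{Thomason} R.~W.~Thomason, {\em The classification of triangulated subcategories}. Compositio Math. {\bf 105} (1997), 1--27.

\bibitem{TT} R.~W.~Thomason and T.~Trobaugh, {\em Higher algebraic $K$-theory of schemes and of derived categories}. The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\bibitem{Steel} {\em Integral Schur-finiteness and the Nerves-of-Steel Conjecture}. Preprint, arXiv:2612.47015.

\end{thebibliography}

\end{document}
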